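# Finite-$N$ Microscopic Entropy of Rotating AdS$_4$ Black Holes from K3 Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cardy-limit saddle-point equations of the ABJM superconformal index at every rank $N$, for levels $k=1,2,4$ with equal chemical potentials and for $k=3$ with chemical potentials in the ratio $1:1:2:2$. Each regular saddle point is a rational curve on a K3 surface, and the surfaces that occur are classified by binary quadratic forms whose discriminant is linear in $N$. The free energy is a difference of two non-holomorphic Eisenstein series evaluated at the root of the form. We determine the leading regular saddle at every $N$ and obtain a finite-$N$ entropy that reduces at large $N$ to the Bekenstein-Hawking entropy. For $k=1,2,4$ this gives a derivation of a formula that Hosseini reconstructed numerically.

## 1 Introduction

Supersymmetric black holes in AdS$_4$ are a setting in which gravitational entropy can be compared with an exact count of states. The comparison was first made for magnetic black holes by Benini, Hristov and Zaffaroni [1], who solved the Bethe equations of the ABJM theory [2] at large $N$. Rotating electrically charged black holes were treated by Choi, Hwang and Kim [3] and by Nian and Pando Zayas [4]. At large $N$ and in the Cardy limit $|\omega|\ll1$, the free energy on $S^1\times S^2$ was found to be

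$$F\simeq\frac{2\sqrt2\,i\,k^{1/2}N^{3/2}}{3}\,\frac{\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}}{\omega},\qquad \sum_I\Delta_I-2\omega=2\pi i. \tag{1.1}$$

Later work at large $N$ addressed higher orders in $\omega$ [5] and expansions near roots of unity [6]. Corrections in $1/N$ were found by fitting numerical solutions of the Bethe equations [7, 8]. The fits indicate that the perturbative corrections to (1.1) amount to a shift of $N$ and an additive constant. The shift also arises from localization in M-theory [9], and closed forms have been proposed for the constant [10, 11].

The sharpest statement so far is due to Hosseini [11]. For $k=1,2,4$ and equal $\Delta_I$, he reconstructed all exponentially small corrections from high-precision data and recognized an Eichler integral of a weight-four Eisenstein series. He left open the derivation from the Bethe equations, the reason why these levels are special, and the size of the other saddle points. Other saddles have been surveyed numerically in the dual ADHM theory for $N\le21$ [12].

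In this paper we answer these questions analytically for all regular saddles, and we solve a further case with unequal chemical potentials. The four cases are listed in Table 1.

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\Delta_1=\Delta_2$ | $i\pi/2$ | $i\pi/2$ | $i\pi/3$ | $i\pi/2$ |
| $\Delta_3=\Delta_4$ | $i\pi/2$ | $i\pi/2$ | $2i\pi/3$ | $i\pi/2$ |
| $n$ | 2 | 2 | 3 | 4 |
| $d$ | $32N+20$ | $16N+4$ | $24N+3$ | $32N$ |
| $\kappa$ | $\pi^2/144$ | $\pi^2/36$ | $\pi^2/72$ | $\pi^2/90$ |

*Table 1: The chemical potentials at $\omega=0$ and the constants in the result.*

To each saddle we attach a number $j$, an elementary function of its eigenvalues. Regularity, defined in section 2, excludes colliding eigenvalues and at most three values of $j$. We show that the values of $j$ taken by regular saddles of rank $N$ are exactly the non-excluded values of the modular function $j_n(\tau)$ of (3.5) at the points

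$$na\tau^2+b\tau+c=0,\qquad a,b,c\in\mathbb Z,\qquad 4nac-b^2=d,\qquad b\equiv n \pmod{2n}. \tag{1.2}$$

We compute the free energy $F=i\mathcal V/\omega+O(\omega^0)$ of every regular saddle. For each $N\geq1$ the largest value of $\mathcal V$ among them is

$$\mathcal V_*=\kappa\sqrt d\,\big[E(n\tau_*)-E(\tau_*)\big]-\delta_{k,1}\,G,\qquad \tau_*=-\frac12+\frac{i\sqrt d}{2n}. \tag{1.3}$$

Here $E$ is the non-holomorphic Eisenstein series at $s=2$ and $G$ is Catalan's constant. At large $N$ this reduces to (1.1).

Several tools are borrowed. The conserved quantity of section 2 is modelled on the Hamiltonian of the square-lattice dimer model [13]. Section 4 adapts the regulator methods developed for Mahler measures of K3 surfaces [14, 15]. The expressibility of $E$ at quadratic points through dilogarithms is a known phenomenon in number theory [16].

In section 2 we reduce the $2N$ saddle-point equations to one identity between rational functions. Section 3 solves this identity geometrically and derives (1.2). Section 4 evaluates the free energy and derives (1.3), and section 5 turns to the entropy. Section 6 describes what remains open. Appendix A collects the special functions and special values we use.

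## 2 ABJM Theory in the Cardy Limit

### 2.1 Saddle-Point Configurations

Our starting point is the finite-$N$ Cardy expansion of the index [17], in the form given in section 3 of [8]. Let $y_I=e^{\Delta_I}$ at $\omega=0$; the fugacities of [8] are the complex conjugates. The saddle points are the critical points of

$$\mathcal W=\frac k2\sum_i(\tilde\sigma_i^2-\sigma_i^2)+\sum_{i,l}\Big[\sum_{I=3,4}\mathrm{Li}_2\Big(\frac{y_I\tilde x_l}{x_i}\Big)-\sum_{I=1,2}\mathrm{Li}_2\Big(\frac{\tilde x_l}{y_Ix_i}\Big)\Big]+\dots, \tag{2.1}$$

where $x_i=e^{i\sigma_i}$ and $\tilde x_i=e^{i\tilde\sigma_i}$. The dots are linear terms with real coefficients, which select branches. A saddle has free energy

$$F=\frac{i\mathcal V}{\omega}+O(\omega^0),\qquad \mathcal V=\mathrm{Im}\,\mathcal W. \tag{2.2}$$

In Table 1 we have $y_3=y_4\equiv y$ and $y_1=y_2=-1/y$. Put $w_l=y\tilde x_l$. After a common rotation of all eigenvalues, which absorbs a possible sign $(-1)^N$, the equations are

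$$x_i^k\prod_l\Big(\frac{x_i-w_l}{x_i+w_l}\Big)^2=1,\qquad w_l^k\prod_i\Big(\frac{x_i-w_l}{x_i+w_l}\Big)^2=y^k. \tag{2.3}$$

At a critical point we may subtract $\sum\mathrm{Im}\,\sigma\;\mathrm{Re}\,\partial_\sigma\mathcal W=0$ from $\mathrm{Im}\,\mathcal W$, where the sum is over all $2N$ variables. This cancels the linear and quadratic terms and turns each $\mathrm{Im}\,\mathrm{Li}_2$ into the Bloch-Wigner function $D$. Hence, on every branch,

$$\mathcal V=2\sum_{i,l}\big[D(w_l/x_i)-D(-w_l/x_i)\big]. \tag{2.4}$$

Define

$$P(x)=\prod_i\Big(1-\frac x{x_i}\Big),\quad \tilde P(x)=\prod_l\Big(1-\frac x{w_l}\Big),\quad U=\frac{P(x)}{P(-x)},\quad V=\frac{\tilde P(x)}{\tilde P(-x)}.$$

From now on a *saddle of rank $N$* is a pair $P,\tilde P$ of degree $N$ such that the four polynomials $P(\pm x),\tilde P(\pm x)$ are pairwise coprime and

$$x^kV^2\equiv1 \pmod P,\qquad x^kU^2\equiv y^k\pmod{\tilde P}. \tag{2.5}$$

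These conditions imply (2.3), and they are equivalent to it when the roots are simple.

### 2.2 A Conserved Quantity

We use the combinations

$$X=UV,\qquad Y=U/V,\qquad u=U^2/y^k,\qquad v=V^2.$$

For $k=2,3,4$, set $\epsilon=(-1)^k$ and $\theta=y^k=\pm1$, and consider

$$\mathcal F(x)=X+\frac{\epsilon\theta}X-\epsilon x^k\Big(Y+\frac\theta Y\Big).$$

The terms singular at $U=0$ add up to $\epsilon\theta(1-x^kV^2)/UV$, and those singular at $V=0$ add up to $\epsilon(\theta-x^kU^2)/UV$. By (2.5) neither produces a pole. Since $\mathcal F(-x)=\epsilon\theta\mathcal F(x)$, there are no poles at $U=\infty$ or $V=\infty$ either.

So $\mathcal F$ is a polynomial of parity $\epsilon\theta$ and degree at most $k$. Its constant term is $1+\epsilon\theta$ and its $x^k$ coefficient is $-\epsilon(1+\theta)$. In each case exactly one coefficient is left free, and we call it $h$.

For $k=1$ we take

$$\mathcal F=uv+\frac1{uv}+x^2\Big(\frac uv+\frac vu\Big)+2x\Big(u-\frac1u-v-\frac1v\Big).$$

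Its singular terms are $(1-xv)^2/uv$ at $u=0$ and $(1-xu)^2/uv$ at $v=0$, and again they produce no pole. It is odd under $(x,u,v)\to(-x,-1/u,1/v)$ and grows at most like $x^2$, so $\mathcal F=hx$.

Every saddle therefore satisfies, identically in $x$,

$$h=\begin{cases}
\dfrac1x\Big(uv+\dfrac1{uv}\Big)+x\Big(\dfrac uv+\dfrac vu\Big)+2\Big(u-\dfrac1u-v-\dfrac1v\Big), & k=1,\\[2mm]
\dfrac1x\Big(X-\dfrac1X\Big)-x\Big(Y-\dfrac1Y\Big), & k=2,\\[2mm]
\dfrac1x\Big(X-\dfrac1X\Big)+x^2\dfrac{(Y-1)^2}Y, & k=3,\\[2mm]
\dfrac{(X-1)^2}{x^2X}-x^2\dfrac{(Y-1)^2}Y, & k=4.
\end{cases} \tag{2.6}$$

The rank does not appear in this equation. Letting $x\to0$ expresses $h$ through $s=\sum_i(x_i^{-1}+w_i^{-1})$, as in Table 2. We call a saddle *regular* if its $j$ is not one of the excluded values. We will see that these are the values at which singular fibres of the surface (2.6) collide.

| $k$ | 1 | 2 | 3 | 4 |
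|---|---|---|---|---|
| $h$ | $8is-4-4i$ | $-4s$ | $-4s$ | $4s^2$ |
| $j$ | $h^4$ | $h^4$ | $h^3$ | $-h^2$ |
| excluded $j$ | $0,256$ | $0,256$ | $0,8,108$ | $0,16,64$ |
| $j$ at $N=1$ | $-82944$ | $-1024$ | $-192$ | $-64$ |
| $\mathcal V$ at $N=1$ | $4G$ | $4G$ | $\frac{5\sqrt3}2L_{-3}$ | $4G$ |

*Table 2: The invariant $j$ and the rank-one saddle $w_1=yx_1$. Here $L_m=L(2,\chi_m)$.*

The last two rows follow directly from (2.3) and (2.4). For $k\ge2$ the remaining rank-one saddles have $w_1=x_1/y$, with the same $j$ and the opposite $\mathcal V$. For $k=1$ the rank-one saddle is unique. In that case we also use the rank-zero saddle $U=V=1$, which has $j=-1024$ and $\mathcal V=0$.

## 3 Saddle Points as Curves on K3 Surfaces

We use the standard theory of elliptic surfaces as presented in [18].

### 3.1 The Surfaces

For fixed $h$, we read (2.6) as a surface with coordinates $(x,u,v)$ if $k=1$ and $(x,X,Y)$ otherwise.

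For $k\ge2$ the equation has the form $X+A_1Y+A_2/Y+A_3/X=A_0$. With $X=vY$ it is quadratic in $Y$, with discriminant $A_0^2-4(v+A_1)(A_2+A_3/v)$. Setting $z=-4A_2v$, and dividing $z$ by $x^2$ when $k=4$, gives the birational model

$$t^2=z(z^2+\alpha z+\beta),\qquad(\alpha,\beta)=\begin{cases}(4+h^2x^2+4x^4,\ 16x^4), & k=2,\\ (4+h^2x^2+4hx^4,\ -16x^6), & k=3,\\ (4h+(h^2-8)x^2-4hx^4,\ 16x^4), & k=4.\end{cases} \tag{3.1}$$

The discriminant is $\beta^2(\alpha^2-4\beta)$, where

$$\alpha^2-4\beta=\begin{cases}\big(4x^4+(h^2-8)x^2+4\big)\big(4x^4+(h^2+8)x^2+4\big), & k=2,\\ (h^2x^2+4)\big((hx+4x^3)^2+4\big), & k=3,\\ h(h-4x^2)(4+hx^2)(4+hx^2-4x^4), & k=4.\end{cases}$$

For $k=1$ the equation is quadratic in $u$, with discriminant $(hx-2+2x^2+4xv)(hx+2-2x^2+4x/v)$. Setting $z=4x(hx+2-2x^2)v$ gives

$$t^2=z\,(z+16x^2)\,\big(z+h^2x^2-4(1-x^2)^2\big). \tag{3.2}$$

In all cases the minimal model is an elliptic K3 surface $S$ over the $x$-line. Its holomorphic form $\Omega=dx\wedge dz/t$ satisfies

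$$d\log x\wedge d\log u\wedge d\log v=\text{const}\cdot dh\wedge\Omega. \tag{3.3}$$

When $j$ is not excluded, the singular fibres are as follows.

| $k$ | $x=0$ | $x=\infty$ | others |
|---|---|---|---|
| 1 | $I_4$ | $I_4$ | $8\,I_2$ |
| 2, 4 | $I_8$ | $I_8$ | $8\,I_1$ |
| 3 | $I_{12}$ | $I_4$ | $8\,I_1$ |

The map $(x,U,V)\to(-x,1/U,1/V)$ induces an involution $\iota$ of $S$ that preserves $\Omega$. There are four sections,

$$O_1=\{u=0,\ x^kv=1\},\quad O_3=\{v=0,\ x^ku=1\},\quad O_2=\iota O_1,\quad O_4=\iota O_3.$$

For $k=1$, the closure of (2.6) in $\mathbb C^*\times\mathbb P^1\times\mathbb P^1$ has eight nodes at $hx\pm2\pm2x^2=0$, two on each $O_I$. Their exceptional curves complete the $I_2$ fibres.

We also single out one component of the fibre at $x=0$. For $k\le3$, take the curve $x=0$, $X=1$, or $x=0$, $iuv=1$ if $k=1$. For $k=4$, write $X=1+x\xi$ and take $x=0$, $\xi=\sqrt h$. In each case the curve is a copy of $\mathbb C^*$, the equation is smooth along it with transverse coordinate $x$, and $\Omega$ has no zero or pole on it. Such a chart embeds in the minimal model. The curve is therefore a fibre component $\Theta_0$ with its two nodes removed.

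The same construction at $x=\infty$, with $Y$ in place of $X$ and $iu/v$ in place of $iuv$, defines a component $\Theta_\infty$. There we take $\xi=\sqrt h$ for $k=3$ and $\xi=i\sqrt h$ for $k=4$.

Let $S^\circ$ be obtained from $S$ by deleting all other components over $0$ and $\infty$, and for $k=1$ also the eight exceptional curves. On $S^\circ$ the six curves $O_I,\Theta_0,\Theta_\infty$ are disjoint, and

$$\mathrm{div}\,u=2(O_1-O_2),\quad \mathrm{div}\,v=2(O_3-O_4),\quad y^kuv\big|_{\Theta_0}=1,\quad y^k\frac uv\Big|_{\Theta_\infty}=1. \tag{3.4}$$

These data form a smooth family over a connected base $\mathcal B$. It consists of the values of $h$, or of $\sqrt h$ if $k=3,4$, for which $j$ is not excluded.

### 3.2 Saddle Points and Sections

We claim that regular saddles of rank $N$ correspond to $\iota$-invariant sections $C\subset S^\circ$ with $C\cdot O_I=N$.

A saddle defines an invariant section through (2.6). It passes through $\Theta_0$ and $\Theta_\infty$ for a suitable choice of $\sqrt h$. For $k=4$ we may first have to multiply all eigenvalues by $i$, which reverses the relative sign of the two values of $\xi$ and preserves $j$ and $\mathcal V$.

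For $k=1$ the section also avoids the exceptional curves. Indeed, the exceptional curve of a node on $O_1$ has self-intersection $-2$, meets $O_1$ once, and has zero intersection with $\mathrm{div}\,u$. So $u$ vanishes on it to first order. Along a section through that curve $u$ would have a zero of odd order, whereas $u\propto U^2$. The other $O_I$ are treated in the same way. Finally, (3.4) gives $C\cdot O_I=N$.

Conversely, given such a section, let the zeros of $P$ and $\tilde P$ be the points of $C\cap O_1$ and $C\cap O_3$, with multiplicity. The coprimality condition holds because the $O_I$ are disjoint. By (3.4) we have $(u,v)=\pm(U^2/y^k,V^2)$.

For $k\ge2$ the sign is $+$, because the divisors of $X,Y$ and the values $X(0)=Y(\infty)=1$ force $X=UV$ and $Y=U/V$. For $k=1$ a minus sign is removed by $(x,u,v,h)\to-(x,u,v,h)$, which changes neither $j$ nor the sum (2.4). The equations of $O_1$ and $O_3$ then give (2.5).

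### 3.3 Review of the Period Map

For $k=2,3,4$ the surface $S$ is a double cover of a well-known K3 surface $M$:

$$\begin{aligned}
k=2:&\quad z_1+z_2+z_3+\frac1{z_1z_2z_3}=h, && (z_1,z_2,z_3)=\Big(\frac Xx,-\frac1{xX},-xY\Big),\\
k=3:&\quad z_1+z_2+\frac{(1+z_3)^2}{z_1z_2z_3}=h, && (z_1,z_2,z_3)=\Big(\frac Xx,-\frac1{xX},-Y\Big),\\
k=4:&\quad \frac{(1+z_1)^2}{z_1z_3}+\frac{z_3(1+z_2)^2}{z_2}=-ih, && (z_1,z_2,z_3)=(-X,-Y,-ix^2).
\end{aligned}$$

For $k=1$, note that the $k=2$ curve (3.1) is 2-isogenous to $t^2=z(z+16x^2)(z+\alpha+8x^2)$. This becomes (3.2) under $(x,z,t)\to(ix,-z,it)$. In every case we thus have a rational map $p:S\dashrightarrow M$ that matches the holomorphic forms up to a constant. Its degree is $\nu=4$ for $k=1$ and $\nu=2$ otherwise.

The three families $M$ are the mirrors of the K3 surfaces of degree $2n=4,6,8$. We quote three facts about them [15, 19, 20].

1. The generic transcendental lattice $T$ is the sum of a hyperbolic plane and $\langle2n\rangle$. We write vectors of the dual lattice $T^*$ as $\lambda=(a,b,c)\in\mathbb Z^3$, with $\lambda^2=b^2/2n-2ac$. Then $\lambda\in T$ exactly when $2n\mid b$.

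2. The period point is a point $\tau$ of the upper half-plane, defined up to the group $\Gamma_0(n)^+$ generated by $\Gamma_0(n)$ and $\tau\to-1/n\tau$. It is determined by $j=j_n(\tau)$, where $j_n$ is the Hauptmodul
$$j_n=\Big(\phi+\frac{n^{6/(n-1)}}{\phi}\Big)^2,\qquad \phi=\Big(\frac{\eta(\tau)}{\eta(n\tau)}\Big)^{12/(n-1)}. \tag{3.5}$$

3. With $Q_\lambda(\tau)=na\tau^2+b\tau+c$, the periods are
$$dh\int_\lambda\Omega=\text{const}\cdot Q_\lambda(\tau)\,g(\tau)\,d\tau,\qquad g=n^2E_4(n\tau)-E_4(\tau). \tag{3.6}$$
The case $\lambda=(0,0,1)$ is the derivative of the Mahler measure formulas of [15].

Let $T_S\subset H^2(S,\mathbb Z)$ be the generic transcendental lattice of $S$. It is spanned over $\mathbb Q$ by $p^*T$, and $p_*p^*=\nu$ on $T$. For a class $K$, let $K_T$ be its orthogonal projection to $T_S\otimes\mathbb Q$ and put $\lambda(K)=p_*K_T\in T^*$. Then $\lambda(K)^2=\nu K_T^2$. By the Lefschetz theorem, $K$ is algebraic exactly when $Q_{\lambda(K)}(\tau)=0$.

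### 3.4 Classification

Let $\Phi$ be the fibre class. Let $C_1$ be the class of the rank-one saddle in Table 2, carried along a path in $\mathcal B$, and put $\lambda_1=\lambda(C_1)$.

**The class of a saddle.** An involution of a K3 surface that preserves $\Omega$ has an invariant lattice of rank 14, which contains the transcendental lattice [21]. We exhibit 11 independent invariant classes orthogonal to $T_S$.

Nine of them are $\Phi$ and sums of $\iota$-orbits of fibre components. A fibre $I_m$ over $0$ or $\infty$ has a fixed component, so it contributes at least $m/2$ classes besides $\Phi$. For $k=1$ the $I_2$ fibres contribute four more.

The last two are $O_1+O_2$ and $O_3+O_4$. Since $2O_3\sim2O_4$ on the generic fibre, a linear relation would make $O_1+O_2-2O_4$ a torsion section of the Jacobian. But $v$ has degree two on the fibres, so this section vanishes exactly where $v(O_1)=v(O_2)$, that is, at $x^{2k}=(-1)^k$. These fibres are smooth for generic $h$, and a nonzero torsion section never meets the zero section. So there is no relation.

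It follows that an invariant class orthogonal to all fibre components and all $O_I$ lies in $T_S$. By section 3.2, the class of a regular saddle of rank $N$ therefore has the form

$$K=C_1+(N-1)\Phi+\gamma,\qquad\gamma\in T_S. \tag{3.7}$$

For any class of this form, $\lambda=\lambda(K)$ satisfies

$$K^2=-2+2(N-1)+\frac{\lambda^2-\lambda_1^2}\nu,\qquad \lambda-\lambda_1\in T. \tag{3.8}$$

**The saddle of a class.** Conversely, let $K$ be an algebraic class of the form (3.7) with $N\ge0$ and $K^2=-2$. By Riemann-Roch and $K\cdot\Phi=1$, it is effective. So $K=C+W$, where $C$ is a section and $W$ is effective and supported in fibres.

The class $K$ has the same intersections with fibre components as $C_1$, so $K\cdot W\ge0$. From $C^2=-2$ we get $W^2=2K\cdot W$. The intersection form on fibre components is negative semidefinite with kernel spanned by $\Phi$. Hence $W$ is a multiple of $\Phi$ with $K\cdot W=0$, which means $W=0$.

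Thus $K$ is the class of a section in $S^\circ$ with $K\cdot O_I=N$. This section is $\iota$-invariant, because it is the only curve in an invariant class. By section 3.2 it gives a saddle of rank $N$.

**The vector $\lambda_1$.** By Table 2 and (A.4), we can take the period point of the rank-one saddle to be $\tau_*$ at $N=1$. The point $\tau_*$ is the root of the primitive vector $(1,n,c_N)$, where

$$c_N=\frac{d+n^2}{4n}=\begin{cases}4N+3,&k=1,\\2N+1,&k\ge2.\end{cases}$$

So $\lambda_1=\mu\,(1,n,c_1)$ for some integer $\mu$. If $\mu=0$, the class $C_1$ would be algebraic for all $h$ and would give rank-one saddles with arbitrary $j$. Hence $\mu\ne0$.

The class $C_1-O_1$ has square $-6$ and is orthogonal to the null vector $\Phi$. By the Hodge index theorem its component orthogonal to $T_S$ has non-positive square, so $\lambda_1^2\ge-6\nu$. Since $(1,n,c_1)^2=-13,-5,-\frac92,-4$ for $k=1,2,3,4$, this forces $\mu=\pm1$. We fix the overall sign of the basis of $T$ so that $\mu=1$.

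**The result.** With this $\lambda_1$, setting $K^2=-2$ in (3.8) gives $4nac-b^2=d$ and $b\equiv n\pmod{2n}$. Hence every regular saddle satisfies (1.2).

Conversely, take a solution of (1.2) for which $j_n(\tau)$ is not excluded. Writing $b=nb'$ with $b'$ odd, we have

$$ac=c_N+\frac n4(b'^2-1)\equiv c_1\pmod\nu.$$

So $a$ is odd. After a change of sign, $a\equiv1$ and $c\equiv c_1$ modulo $\nu$. Integer translations of $\tau$ shift $b$ by multiples of $2na$, so we can also arrange $b\equiv n\pmod{2n\nu}$. Then $\lambda-\lambda_1\in\nu T$.

Now carry $C_1$ to the period point $\tau$ and put $\gamma=p^*(\lambda-\lambda_1)/\nu$ in (3.7). The resulting class is algebraic and has square $-2$, so it gives a saddle of rank $N$. This completes the derivation of (1.2).

In particular, the saddle with $\lambda=(1,n,c_N)$ exists for every $N\geq1$, and also for $N=0$ if $k=1$. Its point $\tau_*$ lies on the vertical edge of the fundamental domain, along which $j_n$ decreases from the negative values (A.4) to $-\infty$. So its $j$ is never excluded.

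As a check beyond the ranks used above, take $k=2$ and $N=2$. Equations (2.5) are solved by $P=1-i\rho x-x^2$ and $\tilde P=1-\bar\rho x+x^2$ with $\rho^2=6+2\sqrt3\,i$. Then $s^4=-48$ and $j=-12288$, which is the classical value of $j_2$ at $\tau_*=(-1+3i)/2$.

## 4 Finite-$N$ Free Energy

### 4.1 The Free Energy as an Integral over a Curve

For three functions $f_1,f_2,f_3$, define the real two-form

$$r=\sum_{\rm cyclic}\log|f_1|\,\Big(\tfrac13\,d\log|f_2|\wedge d\log|f_3|-d\arg f_2\wedge d\arg f_3\Big).$$

It is antisymmetric, additive under products in each argument, and insensitive to constant phases. It satisfies

$$dr=\mathrm{Re}\,(d\log f_1\wedge d\log f_2\wedge d\log f_3). \tag{4.1}$$

We use Goncharov's formula for the Chow dilogarithm [22]. For rational functions $f_2,f_3$ of $x$ that are finite and nonzero at $0$ and $\infty$, it states that

$$\int_{\mathbb P^1}r(x,f_2,f_3)\ \propto\ \sum_{x',x''}\mathrm{ord}_{x'}f_2\;\mathrm{ord}_{x''}f_3\;D(x''/x'),$$

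with a universal nonzero real coefficient. Comparing with (2.4) and absorbing a constant into $r$, we obtain

$$\mathcal V=\int_Cr(x,u,v). \tag{4.2}$$

We now show that this integral depends only on the class of $C$. By (4.1), the form $r$ is closed on a complex surface. On $S^\circ$ it is singular only along $O_I$, $\Theta_0$ and $\Theta_\infty$.

Near one of these curves, with transverse coordinate $e$, a monomial change of arguments makes $r$ a multiple of $r(f_1,f_2,f_3)$ with the following properties. Only $f_1$ has a zero or pole on the curve, and $f_3=1+O(e)$. We take $f_3=x^kv$ on $O_1$, $f_3=x^ku$ on $O_3$, their images under $\iota$ on $O_2,O_4$, and the functions in (3.4) on $\Theta_0,\Theta_\infty$.

In polar coordinates for $e$, the coefficients of $r$ are then $O(\log|e|)$. Its restriction to the tube $|e|=\varepsilon$ is $O(\varepsilon\log\varepsilon)$. So $r$ is integrable and has no residue, and it defines a linear function $R$ on $H_2(S^\circ,\mathbb Q)$.

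The curves deleted from $S$ form chains of spheres, which have no first cohomology. Hence $H_2(S^\circ,\mathbb Q)$ embeds in $H_2(S,\mathbb Q)$ as their orthogonal complement. This subspace contains all three terms of (3.7).

The same estimates hold in the total space of the family. Applying Stokes' theorem to the chain swept out by a moving cycle, and using (3.3) and (4.1), we find

$$dR(K)=\mathrm{Re}\Big(\text{const}\cdot dh\int_K\Omega\Big). \tag{4.3}$$

Write the class of a saddle as

$$K=(C_1-C_{1,T})+(N-1)\Phi+\frac1\nu\,p^*\lambda.$$

The first term has zero period, so by (4.3) it contributes a constant $\mathcal V_0$. The second contributes nothing, since $r$ vanishes identically on a fibre with $|x|=1$. It remains to evaluate $R_\lambda\equiv R(p^*\lambda)/\nu$.

### 4.2 Eisenstein Series

By (3.6) and (4.3), $dR_\lambda$ is the real part of a constant multiple of $Q_\lambda\,g\,d\tau$. The class $(0,0,1)$ returns to itself along a loop around $h=\infty$. Along such a loop $\tau$ shifts by a nonzero integer, and $g$ has constant term $n^2-1\neq0$. The constant multiple must therefore be imaginary:

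$$dR_\lambda=3\kappa\;\mathrm{Im}\,(Q_\lambda\,g\,d\tau). \tag{4.4}$$

Here $\kappa$ is a real number that we determine below.

To integrate (4.4), write $\tau=\tau_1+i\tau_2$. For a real function $f(\tau)$, define

$$\Psi_\lambda[f]=\frac{na|\tau|^2+b\tau_1+c}{\tau_2}\,f-2\,\mathrm{Im}\,(Q_\lambda\,\partial_\tau f).$$

This expression is covariant under $SL(2,\mathbb R)$, with $Q_\lambda\partial_\tau$ transforming as a vector field. Direct substitution gives

$$\Psi_\lambda[\tau_2^2]=3\,\mathrm{Im}\int_0^\tau Q_\lambda\,d\tau.$$

The series $E(\tau)$ and $E(n\tau)$ are sums of $SL(2,\mathbb R)$ images of $\tau_2^2$. Differentiating the last identity and summing over these images, we obtain

$$d\Psi_\lambda[\mathcal E]=3\,\mathrm{Im}\,(Q_\lambda\,g\,d\tau),\qquad \mathcal E(\tau)\equiv E(n\tau)-E(\tau).$$

Thus $R_\lambda-\kappa\Psi_\lambda[\mathcal E]$ is a linear function of $\lambda$ that does not depend on $\tau$. Both terms are invariant under those monodromies that act through $\Gamma_0(n)$, and these form a subgroup of finite index. Such a subgroup preserves no nonzero linear function on quadratic polynomials. Hence the difference vanishes.

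At a saddle $Q_\lambda(\tau)=0$, and the coefficient of $f$ in $\Psi_\lambda$ equals $\mathrm{sgn}(a)\sqrt d$. Every regular saddle therefore has

$$\mathcal V=\mathrm{sgn}(a)\,\kappa\sqrt d\;\mathcal E(\tau)+\mathcal V_0. \tag{4.5}$$

The two constants are fixed by the saddles of section 2.2. The function $\mathcal E$ is invariant under $\Gamma_0(n)$ and odd under $\tau\to-1/n\tau$, so $|\mathcal E|$ depends only on $j$.

For $k\ge2$ there are rank-one saddles with the same $j$ and opposite nonzero values of $\mathcal V$. This forces $\mathcal V_0=0$. Table 2 and (A.6) then give $\kappa=\pi^2/36,\ \pi^2/72,\ \pi^2/90$ for $k=2,3,4$.

For $k=1$ the saddles of ranks 0 and 1 are unique, so they are the ones constructed above with $a=1$. By (A.6),

$$0=\frac{144G}{\pi^2}\,\kappa+\mathcal V_0,\qquad 4G=\frac{720G}{\pi^2}\,\kappa+\mathcal V_0.$$

Hence $\kappa=\pi^2/144$ and $\mathcal V_0=-G$.

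### 4.3 The Leading Saddle

To bound $|\mathcal E(\tau)|$ we may assume $a>0$. The points $\tau$ and $n\tau$ are the roots of the binary forms $[na,b,c]$ and $[a,b,nc]$, both of discriminant $-d$. If a form has minimum $m$, its root is equivalent to a point of the standard fundamental domain with imaginary part $\sqrt d/2m$.

Suppose first that one of the two forms represents 1. The map $\tau\to-1/n\tau$ exchanges them, so we may assume $al^2+bll'+ncl'^2=1$ for some integers $l,l'$. Since $n\mid b$, we have $\gcd(l,nl')=1$. A matrix of $\Gamma_0(n)$ with first column $(l,nl')$ then sets $a=1$, and a translation sets $b=n$. So $\tau$ is equivalent to $\tau_*$.

Otherwise both minima are at least 2, and (A.3) gives

$$|\mathcal E(\tau)|<\frac d{16}. \tag{4.6}$$

At $\tau_*$, the form $[1,n,nc_N]$ has minimum 1 and the form $[n,n,c_N]$ has minimum at least 2. Since $d\ge20$, (A.3) gives

$$\mathcal E(\tau_*)>\frac d4-\frac d{16}-2.2>\frac d{16}.$$

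The saddle with $\lambda=(1,n,c_N)$ thus has the largest $\mathcal V$ among regular saddles, which proves (1.3). By (4.6), regular saddles with a different $j$ have asymptotically at most one third of this value.

Inserting the Fourier expansion (A.2) into (1.3), we arrive at

$$\boxed{\begin{aligned}\mathcal V_*={}&\frac{2\sqrt2}3\,k^{1/2}\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}\;\hat N^{3/2}-\delta_{k,1}G\\&-\frac{90\kappa}{\pi^3}\Big[(n-1)\zeta(3)+2n\,\mathcal S(\tau_*)-2\,\mathcal S(n\tau_*)\Big]\end{aligned}} \tag{4.7}$$

where $\mathcal S$ is the convergent series of (A.2) and

$$\hat N=\frac d{4n\nu}=N+\tfrac58,\quad N+\tfrac14,\quad N+\tfrac18,\quad N\qquad(k=1,2,3,4).$$

We fixed $\kappa$ using only $N\le1$, so the agreement of the first term with (1.1) is an independent check. The four values of $\hat N$ agree with the shift fitted in [7, 8]. For $k=1,2,4$, equation (4.7) coincides with equations (10)–(12) of [11]. For $k=3$ it gives

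$$\mathcal V_*=\frac{4\sqrt6\,\pi^2}{27}\Big(N+\frac18\Big)^{3/2}-\frac{5\zeta(3)}{2\pi}-\frac{15}{2\pi}\sum_{m\ge1}(-1)^m\,\frac{\sigma_3(m)-9\sigma_3(m/3)}{m^3}\,(1+m\ell)\,e^{-m\ell}, \tag{4.8}$$

where $\ell=\pi\sqrt{(8N+1)/3}$ and $\sigma_3$ vanishes on non-integers.

## 5 Black Hole Entropy at Finite $N$

Take $k=1,2,4$ and equal charges $Q_I=Q$. The constraint in (1.1) sets $\Delta_I=(i\pi+\omega)/2$. For the leading saddle, the entropy function $-F+2\omega J+\sum_I\Delta_IQ_I$ of [4] becomes

$$S_{BH}(\omega)=-\frac{i\mathcal V_*}\omega+2\omega(J+Q)+2\pi iQ+O(\omega^0).$$

Its extremum with $\mathrm{Re}\,\omega>0$ is at

$$\omega=e^{-i\pi/4}\sqrt{\frac{\mathcal V_*}{2(J+Q)}}.$$

This lies in the Cardy regime when $J+Q\gg\mathcal V_*$. There $\mathrm{Re}(-i/\omega)>0$, so the saddle with the largest $\mathcal V$ has the largest weight. To leading order in the charges, and at any $N$, its entropy is

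$$\mathrm{Re}\,S_{BH}\simeq2\sqrt{\mathcal V_*\,(J+Q)}. \tag{5.1}$$

On the gravity side, the entropy and the angular momentum are [4]

$$S_{BH}=\frac{\sqrt2\,\pi k^{1/2}N^{3/2}}3\,\frac JQ,\qquad J=Q\Big(\sqrt{1+\frac{18Q^2}{kN^3}}-1\Big).$$

For $J\gg Q$ these give $S_{BH}^2=\frac{2\sqrt2}3\pi^2k^{1/2}N^{3/2}J$, which is the large-$N$ limit of (5.1). Equation (4.7) supplies all perturbative and non-perturbative corrections in $N$ to this coefficient.

## 6 Discussion

We have solved the Cardy-limit saddle-point problem at finite $N$ in four cases. The shifted rank is proportional to the discriminant of a quadratic form. The $1/N$ expansion terminates because the constant Fourier mode of $E$ has only two terms. The levels singled out in [11] are those at which the polynomial $\mathcal F$ has a single free coefficient, and the same criterion led us to the case $k=3$.

Our result is exact in $N$, but it holds at the chemical potentials of Table 1, whereas (1.1) holds for general $k$ and $\Delta_I$. The comparison in section 4.3 covers regular saddles only. We have not analyzed solutions with colliding eigenvalues or with an excluded $j$. We matched the leading saddle to those of [4, 11] through its free energy, without deriving its eigenvalue density. As in those works, we have not determined which saddles lie on the integration contour of the index.

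The polynomial $\mathcal F$ exists at equal $\Delta_I$ for every even $k$, with a number of free coefficients that grows with $k$ and is independent of $N$. This offers a route to higher levels through families of elliptic surfaces with several moduli. It would also be interesting to compute the $O(\omega^0)$ term, which is the topologically twisted index [8], from the same curves, and to apply the method to the ADHM formulas conjectured in [23].

## A Special Functions

### A.1 Dilogarithm

The Bloch-Wigner function is $D(z)=\mathrm{Im}\,\mathrm{Li}_2(z)+\log|z|\arg(1-z)$. It satisfies $D(\bar z)=-D(z)$, and

$$D(i)=G=L_{-4},\qquad D(e^{2\pi i/3})=\tfrac23D(e^{\pi i/3})=\tfrac{\sqrt3}2L_{-3}.$$

### A.2 Eisenstein Series

We normalize

$$E(\tau)=\frac12\sum_{\gcd(l,l')=1}\frac{\tau_2^2}{|l\tau+l'|^4},\qquad E_4(\tau)=\frac12\sum_{\gcd(l,l')=1}\frac1{(l\tau+l')^4}. \tag{A.1}$$

With $\sigma_3(m)=\sum_{l\mid m}l^3$, the Fourier expansion of $E$ is

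$$E=\tau_2^2+\frac{45}{\pi^3\tau_2}\big[\zeta(3)+2\mathcal S(\tau)\big],\qquad \mathcal S(\tau)=\sum_{m\ge1}\frac{\sigma_3(m)}{m^3}(1+2\pi m\tau_2)\,\mathrm{Re}\,e^{2\pi im\tau}. \tag{A.2}$$

For $\tau_2\ge\sqrt3/2$, the bound $\sigma_3(m)\le\zeta(3)m^3$ gives $|\mathcal S|<0.035$. Hence $1.64<\tau_2(E-\tau_2^2)<1.85$, and

$$\max(\tau_2^2,\ 2.2)<E(\tau)<\tau_2^2+2.2. \tag{A.3}$$

### A.3 Special Values

We use the classical singular values [24]

$$\begin{gathered}j_2\Big(\tfrac{-1+i\sqrt5}2\Big)=-1024,\qquad j_2\Big(\tfrac{-1+3i}2\Big)=-12288,\qquad j_2\Big(\tfrac{-1+i\sqrt{13}}2\Big)=-82944,\\ j_3\Big(\tfrac{-1+i\sqrt3}2\Big)=-192,\qquad j_4\Big(\tfrac{-1+i\sqrt2}2\Big)=-64.\end{gathered} \tag{A.4}$$

At the root of a positive binary form $f$ of discriminant $-d$, we have $E=\frac{45d}{4\pi^4}Z_f$, where $Z_f=\sum_{(l,l')\neq0}f(l,l')^{-2}$. Genus characters give

$$Z_{[1,0,5]}-Z_{[2,2,3]}=2GL_5,\quad Z_{[1,0,13]}-Z_{[2,2,7]}=2GL_{13},\quad Z_{[1,0,8]}-Z_{[4,4,3]}=2GL_8, \tag{A.5}$$

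with $L_5=\frac{4\pi^2}{25\sqrt5}$, $L_{13}=\frac{4\pi^2}{13\sqrt{13}}$ and $L_8=\frac{\pi^2}{8\sqrt2}$.

For $d=27$, counting Eisenstein integers gives $Z_{[1,1,7]}=\frac{50}{27}\zeta(2)L_{-3}$ and $Z_{[3,3,3]}=\frac23\zeta(2)L_{-3}$. Therefore

$$\pi^2\sqrt d\;\mathcal E(\tau_*)=\begin{cases}144\,G,&(n,d)=(2,20),\\720\,G,&(n,d)=(2,52),\\180\sqrt3\,L_{-3},&(n,d)=(3,27),\\360\,G,&(n,d)=(4,32).\end{cases} \tag{A.6}$$
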